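\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\sort}{\operatorname{sort}}
\newcommand{\lcp}{\operatorname{lcp}}

\title{External String Sorting at the Sorting Bound,\\ with an Application to Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sorting $K$ strings of $N$ words overall in external memory is at least as hard as scanning $N$ words, and at least as hard as sorting $K$ one-word keys. It has been open whether the sum of the two standard bounds,
\[
O\Bigl(\frac KB\log_{M/B}\frac KB+\frac NB\Bigr)\text{ I/Os},
\]
is attainable. The algorithm of Fagerberg, Pagh and Pagh (2006) misses it by a doubly logarithmic factor.

We give an algorithm that finds the sorted order and the longest common prefixes within this bound. Like theirs, it is randomised with polynomially small error probability, and it can be made cache-oblivious when the cache is tall. Our approach resembles weak prefix search: we build a hollow trie that is allowed to be wrong about mismatches, and we check it with a constant number of probes per string.

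As an application, we sort $n$ integers on a word RAM in expected linear time whenever the word size is $\Omega(\log^2n)$. The previous threshold was $\Omega(\log^2n\log\log n)$.
\end{abstract}

\section{Introduction}

This paper is about \emph{external string sorting}. We are given $K$ strings that occupy $N$ words on a disk, and we must compute their lexicographic order, together with the length of the longest common prefix of each pair of consecutive strings. The internal memory holds $M$ words, and we count transfers of blocks of $B$ words (I/Os).

When each string is a single word, mergesort takes
\[
\sort(K)=\frac KB\max\Bigl\{1,\log_{M/B}\frac KB\Bigr\}
\]
I/Os, up to a constant factor~\cite{AV}. Reading the input takes $N/B$ I/Os. The study of general strings was started by Arge, Ferragina, Grossi and Vitter~\cite{AFGV}, and the natural target $O(\sort(K)+N/B)$ has remained open; see~\cite{FPP} and the survey~\cite{Fag}. Our main result is an algorithm that meets it for all $K$, $N$, $M$ and $B$.

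\paragraph{Where the difficulty lies.}
Let $D=\log_{M/B}(K/B)$ be the number of passes of mergesort, and think of strings of about $D$ words each. The target bound pays for a constant number of scans of the strings, and for a constant number of sorts of one word per string. It does not pay for moving the strings, or for accessing each of them at random. Hashing can replace any one prefix by a word, but we do not know which prefixes matter. Finding them by binary search takes $\log D$ rounds, and each round is a full sort.

\paragraph{Technical overview.}
Our approach resembles the \emph{weak prefix search} of Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV}. Their index is a hollow trie, which records lengths but no symbols. It is very small because it may answer arbitrarily after a mismatch, and a single probe to the data reveals whether that has happened. We use a similar relaxation to \emph{construct} a trie, and what it saves is communication with the strings.

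The strings never move. They are divided into groups that are believed to share a prefix, and in each round every string sends to its group a hash of one symbol. The hash is much shorter than $\log K$ bits, so there are collisions. A string moves on to its next symbol if a sizeable part of its group sent the same hash. Otherwise its group has shrunk by a large factor, and this pays for the bits sent. Thus a string sends $O(\log K)$ bits over \emph{all} rounds (Section~\ref{sec:weak}).

Such short messages cannot carry an address. We deliver them by replaying the splits that formed the groups, so that all rounds together cost as much as one sort (Section~\ref{sec:routing}). The outcome is a hollow trie whose lengths can be too large, but never too small. Two probes per string locate the errors, and because the errors are one-sided they can be repaired locally (Section~\ref{sec:repair}).

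\paragraph{Comparison with earlier work.}
The algorithms of~\cite{AFGV} are deterministic. On strings shorter than a block, they either carry all $N$ words through a sort or spend at least one I/O per string. The best bound we are aware of is that of Fagerberg, Pagh and Pagh~\cite{FPP}, namely $O(\sort(K)\log(2+N/K)+N/B)$, which is never worse than $O(\sort(K)\log(2+D)+N/B)$. Their algorithm errs with probability $O(N^{-c})$ and is cache-oblivious for tall caches. We solve the same problem with the same error guarantee, and we remove the extra factor.

Several ingredients are known. Building an unordered trie and then sorting its edge labels is due to Andersson and Nilsson~\cite{AN}. Doing so on hashed symbols is the idea of signature sort~\cite{AHNR}, and it underlies~\cite{FPP}. Refining groups of strings from left to right is classical~\cite{PT}, and Han and Thorup~\cite{HT} split sets of integers by working on short packed hash values. Representing a permutation by the digits that produced it is the principle of wavelet trees~\cite{GGV}.

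\paragraph{Application.}
On a RAM with $w$-bit words, $n$ integers can be sorted in expected time $O(n\sqrt{\log\log n})$~\cite{HT}. Linear time is achieved by radix sort when $w=O(\log n)$, and in expectation by signature sort when $w\geq\log^{2+\varepsilon}n$~\cite{AHNR}. Belazzougui, Brodal and Nielsen~\cite{BBN} lowered the latter threshold to $\Omega(\log^2n\log\log n)$. Our algorithm lowers it to $\Omega(\log^2n)$.

\paragraph{Our contributions.}
The main result is Theorem~\ref{thm:main}, which attains the target bound for external string sorting. The second is Theorem~\ref{thm:ram}, on integers. The new tool behind both is the \emph{weak order}, with its construction from $O(\log K)$ bits per string and its repair.

\section{Notation and tools}
\label{sec:tools}

Logarithms are binary unless a base is shown. We fix a constant $c\geq1$, which governs the error probability, and we assume that the input is larger than a suitable constant.

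\medskip\noindent\textbf{The problem.}
The input consists of $K$ binary strings, stored one after the other with their lengths, each starting at a word boundary. Duplicates are allowed. To \emph{sort} them means to list their indices in lexicographic order, with the lengths of the longest common prefixes of neighbours. As in~\cite{FPP}, the strings themselves are not rearranged.

\medskip\noindent\textbf{Model.}
Words have $w\geq\log N$ bits. Computation in internal memory is free, and includes drawing uniform random integers. The memory holds at least a large constant number of words. We may then assume that $M/B$ exceeds any given constant, since using blocks that are smaller by a constant factor does not change our bounds. All I/O bounds have an implicit additive constant. In the cache-oblivious model~\cite{FLPR} the algorithm does not know $M$ and $B$, blocks are replaced optimally, and we make the usual tall-cache assumption $M\geq B^2$.

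In both models, $O(\sort(n))$ I/Os suffice to sort $n$ records of $O(1)$ words~\cite{AV,FLPR}, and to list the nodes of an ordered tree of size $n$ in preorder~\cite{CGGTVV,ABDHM}.

\medskip\noindent\textbf{Symbols and fingerprints.}
Each stage of the algorithm cuts its strings into \emph{symbols} of a fixed number of words. Symbols are numbered from $0$, and $\lcp(x,y)$ is the number of symbols in the longest common prefix of $x$ and $y$. Prefixes consist of whole symbols.

The \emph{fingerprint} of a sequence of words is the value, at a random point of $\mathrm{GF}(2^{aw})$, of the monic polynomial having those words as its remaining coefficients (cf.~\cite{KR}). A stage deals with $O(N)$ prefixes and symbols. For a large enough constant $a$, distinct ones have distinct fingerprints with probability $1-O(N^{-c})$. We assume this until Section~\ref{sec:together}. A single scan computes all these fingerprints by Horner's rule.

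A \emph{probe} gives the index of a string and a length, and asks for the fingerprint of the corresponding prefix. A batch of $O(n)$ probes is answered with $O(\sort(n))$ I/Os and one scan of the strings.

\medskip\noindent\textbf{Short hashes.}
For every $\delta$ there is a family of functions from fingerprints to $\delta$-bit values under which two distinct fingerprints collide with probability at most $2^{1-\delta}$. A function takes $O(1)$ words, and consists of a multiplication and a shift~\cite{DHKP}.

\medskip\noindent\textbf{Skeletons.}
Consider a list of strings, none of which is a proper prefix of another. A \emph{skeleton} is a set of prefixes of the strings that contains the empty string, the strings themselves, and the longest common prefix of every pair. It is a tree, in which the parent of a node is its longest proper prefix in the set. In other words, it is an unordered compacted trie that may keep some unary nodes. The \emph{label} of a node other than the root is the symbol that follows its parent. Siblings have distinct labels.

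We represent a node by its fingerprint, its length, the index of a string that it prefixes, and the fingerprint and length of its parent. The next lemma is the reduction of~\cite{AN,AHNR,FPP}.

\begin{lemma}
\label{lem:labels}
Suppose that we have a skeleton with $O(n)$ nodes for $O(n)$ strings whose symbols take $t$ words. With $O(\sort(n))$ I/Os and $O(1)$ scans of the strings, sorting them reduces to sorting $O(n)$ strings of a common length of $t+O(1)$ words.
\end{lemma}

\begin{proof}
For each node other than the root, write down the fingerprint of its parent followed by its label. Different nodes take their labels from different places of the input, so this needs one sort of the requests and one scan. Sorting these new strings lists the children of every node consecutively and in order. It also gives the number of leading bits shared by the labels of adjacent siblings.

Now list the tree in preorder. The leaves appear in lexicographic order. The node following a leaf $x$ is the next sibling $v$ of an ancestor $u$ of $x$ (possibly $u=x$), and the next leaf descends from $v$. The common prefix of these two leaves is the parent of $v$ followed by the common prefix of the labels of $u$ and $v$. Finally, match the strings with the leaves by sorting on fingerprints.
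\end{proof}

\section{From strings to weak orders}
\label{sec:weak}

In this section and the next two, we have $n$ strings of exactly $q$ symbols each, where $q=O(\sqrt{\log n})$ and $q$ is at least a large constant. Our goal is a skeleton with $O(n)$ nodes. We set
\[
\delta=2\Bigl\lceil\frac{\log n}{2q}\Bigr\rceil ,
\]
so that $\log n\leq q\delta=O(\log n)$ and $\delta=\Omega(\sqrt{\log n})$. A \emph{digit} is a $\delta$-bit value. Since $q$ digits fit in $O(1)$ words, an array of $n$ digits takes only $O(n/q)$ words.

\subsection{Weak orders}

A \emph{weak order} is an arrangement $x_1,\dots,x_n$ of the strings, together with \emph{guesses} $g_1,\dots,g_{n-1}\in\{0,\dots,q\}$, such that
\begin{equation}
\label{eq:weak}
\lcp(x_i,x_j)\leq\min\{g_i,\dots,g_{j-1}\}\qquad\text{for all }i<j.
\end{equation}
The guess $g_i$ is \emph{wrong} if $\lcp(x_i,x_{i+1})<g_i$. If no guess is wrong, then~\eqref{eq:weak} holds with equality, and the guesses describe the shape and the node lengths of the compacted trie. In general they describe a hollow trie in which some mismatches have been overlooked.

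For example,
\[
\mathtt{aaa},\quad\mathtt{aab},\quad\mathtt{cba},\quad\mathtt{abb},\quad\mathtt{abc}
\]
with guesses $2,1,2,2$ is a weak order. The first symbol of $\mathtt{cba}$ has been mistaken for $\mathtt a$, and as a result $g_2$ and $g_3$ are wrong.

\subsection{One digit at a time}

We maintain an arrangement of the strings, called the \emph{working order}, and a partition of its positions into intervals, called \emph{groups}. Each group has a \emph{cursor} in $\{0,\dots,q\}$, and is \emph{finished} if its cursor is $q$. The \emph{current symbol} of a string is the one at the cursor of its group. Initially the working order is the input order, and there is a single group, with cursor $0$.

An \emph{attempt} consists of the following steps, where $\sigma=\lceil(c+1)q^2\ln n\rceil$.
\begin{enumerate}
\item Draw a fresh hash function. The digit of a string is the hash of the fingerprint of its current symbol, or $0$ if its group is finished.
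\item Sort each group $G$ stably by digit, and split it into one new group per digit value. Each new boundary between two positions receives the cursor of $G$ as its guess. The new groups inherit the cursor of $G$.
\item Call a new group $H\subseteq G$ \emph{large} if $G$ is unfinished and $|H|\geq2^{-\delta/2}|G|$.
\item Repeat the following test $\sigma$ times independently. Pick a uniform position, and then a uniform position in the same new group. Raise an \emph{alarm} if this group is large and the two strings have different current symbols.
\item If there was an alarm, discard the effects of the attempt. Otherwise accept it, and increment the cursor of every large group.
\end{enumerate}
A \emph{round} is an accepted attempt. We stop after $3q$ rounds, and give the guess $q$ to every pair of adjacent positions that is still inside one group. Step~4 serves only to make the number of wrong guesses small with high probability, rather than in expectation.

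\begin{lemma}
\label{lem:weak}
After $3q$ rounds all groups are finished, and the result is a weak order.
\end{lemma}

\begin{proof}
Follow one string. While its group is unfinished, each round either increments its cursor or divides the size of its group by more than $2^{\delta/2}$. The second case occurs at most $2(\log n)/\delta\leq2q$ times. Hence the cursor reaches $q$ within $3q$ rounds.

Let $x_1,\dots,x_n$ be the final order, and let $i<j$. If $x_i$ and $x_j$ end in the same group, the right side of~\eqref{eq:weak} is $q$. Otherwise, let $G$ be the last group containing both, and let $d$ be its cursor. The two strings were separated by different digits, so their symbols number $d$ differ, and $\lcp(x_i,x_j)\leq d$. Strings never leave the interval of a group they have belonged to, so positions $i,\dots,j$ all lie in $G$. The guesses between them were therefore assigned when $G$ was split or later. Cursors never decrease, so all these guesses are at least $d$.
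\end{proof}

\subsection{Counting the errors}

\begin{lemma}
\label{lem:errors}
With probability $1-O(n^{-c})$, the procedure makes $O(q)$ attempts and at most $6n/q$ guesses are wrong.
\end{lemma}

\begin{proof}
Consider one attempt, and condition on everything before it. For a new group $H$, let $P(H)$ be the number of ordered pairs of its strings with different current symbols, and put
\[
\Phi=\sum_{H\text{ large}}\frac{P(H)}{|H|}.
\]
Two strings of an old group $G$ with different current symbols stay together with probability at most $2^{1-\delta}$. If their new group is large, its size is at least $2^{-\delta/2}|G|$. Therefore
\[
\mathbf E[\Phi]\leq\sum_G\frac{|G|^2\,2^{1-\delta}}{2^{-\delta/2}|G|}=2^{1-\delta/2}\,n .
\]
Given the hash function, each test raises an alarm with probability exactly $\Phi/n$.

It follows that the attempt is discarded with probability at most $\sigma2^{1-\delta/2}\leq2^{-\delta/4}$, because $\sigma=O(\log^2n)$. Let $b=\lceil4c+4\rceil$. The probability that at least $bq$ of the first $(b+3)q$ attempts are discarded is at most
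\[
2^{(b+3)q}\,2^{-bq\delta/4}\leq2^{(b+3)q}\,n^{-c-1}=O(n^{-c}).
\]
Moreover, an attempt with $\Phi>n/q^2$ is accepted with probability at most $(1-1/q^2)^\sigma\leq n^{-c-1}$. So, with probability $1-O(n^{-c})$, there are at most $(b+3)q$ attempts and every round has $\Phi\leq n/q^2$. Assume that this is the case.

In each round and each large group $H$, fix a most frequent current symbol, and call \emph{stray} the strings of $H$ that have another one. If that symbol occurs $m$ times, every string of $H$ differs in its current symbol from at least $|H|-m$ others. Hence $|H|-m\leq P(H)/|H|$, and a round creates at most $\Phi$ strays. At most $3n/q$ strings are ever stray.

Now $x_i$ and $x_{i+1}$ were in a common group while their cursor rose from $0$ to $g_i$. If neither was ever stray, they had the same current symbol at each increment, so $g_i$ is not wrong. Each stray string accounts for at most two wrong guesses.
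\end{proof}

\section{Digit routing}
\label{sec:routing}

Digits are computed in input order, where the strings lie, but they are needed in working order. Information about the groups must travel the opposite way. Attaching an index to each digit would make every attempt as expensive as a sort, so we do without indices.

A \emph{refinement} is the permutation performed by Step~2. It is determined by the digits and by one bit per position marking the starts of the old groups, both listed in the old working order. We store these data, which take $O(n/q)$ words, for every round. The working order is the composition of the refinements so far.

\subsection{Replaying the refinements}

\begin{lemma}
\label{lem:route}
Let $n\geq B$. The composition of the first $r\leq3q$ refinements, or its inverse, can be applied to an array of $n$ digits with $O(n/B+\sort(n)/q)$ I/Os.
\end{lemma}

\begin{proof}
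We first apply a single refinement. Pair each digit to be moved with the stored digit at its position, which we call its \emph{key}. A block holds $\Theta(qB)$ pairs, and the memory holds $\Theta(qM)$ of them. We must sort each group stably by key. We use distribution sort with separate buckets for the keys equal to a pivot, as is customary for multisets~\cite{MS}.

The groups that fit in memory are all handled in one scan. Consider a segment of $s$ pairs that does not fit, initially a whole group, and let $f=\lfloor\sqrt{M/B}\rfloor$. With $O(s/(qB))$ I/Os one can find at most $f$ pivots such that each open interval that they determine contains $O(s/f)$ keys~\cite{AV}. We count the sizes of the at most $2f+1$ buckets, one per pivot and one per open interval, and distribute the pairs stably. The buckets of the pivots are complete, and we recurse on the others. The $O(f)$ I/Os lost on partial blocks are dominated by the $\Omega(M/B)$ blocks of the segment.

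Take a pair whose group has size $s$ before the refinement and $s'$ after it. Every segment in which the pair is distributed contains its whole new group and does not fit in memory, so it has at least $\max\{s',B\}$ pairs. Successive segments shrink by a factor $(M/B)^{\Omega(1)}$. The pair is thus handled
\[
O\Bigl(1+\log_{M/B}\frac{\max\{s,B\}}{\max\{s',B\}}\Bigr)
\]
times, at an amortised cost of $O(1/(qB))$ I/Os each time.

To apply the inverse, run this procedure on the keys alone, saving the input keys and the pivots of every step. Then undo the steps in reverse order. A distribution is undone by scanning its input keys and taking, for each of them, the next digit from the corresponding bucket. The cost is the same.

When we follow one string through $r$ successive refinements, the logarithms telescope to at most $\log_{M/B}(n/B)$. The total cost is
\[
O\Bigl(\frac n{qB}\Bigl(r+\log_{M/B}\frac nB\Bigr)\Bigr)=O\Bigl(\frac nB+\frac{\sort(n)}q\Bigr).
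\]
Rounding to whole blocks does no harm. If $n/q<B$, the array being permuted stays in memory, and we just scan the stored refinements, which are contiguous.
\end{proof}

\subsection{Without knowing the block size}
\label{sec:chunks}

There is a second way of applying a refinement, which does not refer to $M$ or $B$. Cut the positions into \emph{chunks} of $C=2^{3\delta}$ consecutive positions. For each position, form an integer of $O(\delta)$ bits by concatenating four fields: the number of group starts in the chunk up to that position, the key, the offset in the chunk, and the digit to be moved. Sort the integers of each chunk.

This completes every group that lies inside one chunk. A chunk meets at most two other groups, and its part of each now consists of at most $2^\delta$ \emph{pieces} of equal keys. We process these groups from left to right. For each of them, we add up the lengths of its pieces in $2^\delta$ counters, one per key. Prefix sums give the destination of each key, and we copy the pieces there, chunk by chunk. For the inverse, we recompute the sorted chunks, copy the pieces of digits back, and sort each chunk by offset.

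\begin{lemma}
\label{lem:oblivious}
With this procedure, Lemma~\ref{lem:route} holds in the cache-oblivious model.
\end{lemma}

The proof is in Appendix~\ref{app:oblivious}.

\subsection{The cost of a weak order}

\begin{lemma}
\label{lem:cost}
With probability $1-O(n^{-c})$, a weak order with at most $6n/q$ wrong guesses is computed by one scan of the strings and $O(\sort(n)+q^2n/B)$ further I/Os.
\end{lemma}

\begin{proof}
The scan builds the table of the fingerprints of all symbols, which takes $O(qn)$ words. Next to it, in input order, we keep the cursor of each string. In working order we keep, for each position, the cursor, the guess, and whether a group starts there. These data belong to positions, and they are never permuted.

Suppose that $n\geq B$, and consider one attempt. Step~1 is a scan of the table. We route the digits to the working order, where they define the new refinement, and apply that refinement to them. A constant number of forward and backward scans then gives the new boundaries, the guesses, the sizes of the old and new groups, and the large groups.

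For Step~4 we choose the positions, and give the at most $2\sigma<2^\delta$ chosen positions distinct nonzero digits as tags. All other positions get $0$. We route the tags to the input order and collect the fingerprints of the tagged current symbols in a scan of the table. The tests are completed by sorting $O(\sigma)$ records. For Step~5 we route to the input order one bit per position, telling whether its group is large.

An attempt thus costs $O(qn/B+\sort(n)/q)$ I/Os, and Lemma~\ref{lem:errors} bounds the number of attempts by $O(q)$. At the end, we cut the indices of the strings into $O(q)$ digits and route these arrays one at a time, to learn which string is at each position.

If $n<B$, everything except the strings and the table fits in memory. We then pay only for $O(q)$ scans of the table, or for a single one if it is smaller than a block.
\end{proof}

\section{From weak orders to skeletons}
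\label{sec:repair}

We now check the guesses against the data. For each $i$, we probe the prefixes of length $g_i$ of $x_i$ and $x_{i+1}$. The guess is wrong exactly when the two fingerprints differ. Cutting the weak order at the wrong guesses divides it into \emph{runs}. The first and the last string of a run are its \emph{borders}. In the example of Section~\ref{sec:weak}, the runs are $(\mathtt{aaa},\mathtt{aab})$, $(\mathtt{cba})$ and $(\mathtt{abb},\mathtt{abc})$.

Inside a run, \eqref{eq:weak} holds with equality. So the strings of the run that share a prefix are consecutive, and the usual stack algorithm builds from the guesses, in one scan, the compacted trie of the run. We root this trie at the longest common prefix of the whole run. Different runs may still share prefixes, such as $\mathtt a$ in the example. This is where we use that the errors are one-sided.

\begin{lemma}
\label{lem:border}
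If $p$ is a prefix of a string in a run and of a string outside it, then $p$ is a prefix of a border of that run.
\end{lemma}

\begin{proof}
Let the two strings be $x_i$ and $x_j$, with $x_i$ in the run. By symmetry assume $i<j$, and let $x_e$ be the last string of the run. If $e=i$ we are done. Otherwise
\[
|p|\leq\lcp(x_i,x_j)\leq\min\{g_i,\dots,g_{j-1}\}\leq\min\{g_i,\dots,g_{e-1}\}=\lcp(x_i,x_e).\qedhere
\]
\end{proof}

There are few borders, so we can afford to probe all their prefixes.

\begin{lemma}
\label{lem:repair}
From a weak order with $O(n/q)$ wrong guesses, a skeleton with $O(n)$ nodes can be computed with $O(\sort(n))$ I/Os and $O(1)$ scans of the strings.
\end{lemma}

\begin{proof}
Let $V$ consist of the nodes of the tries of all runs and of all prefixes of all borders. Then $|V|\leq2n+(q+1)\,O(n/q)=O(n)$. The longest common prefix of two strings of one run is a node of its trie. For strings of different runs, it is a prefix of a border by Lemma~\ref{lem:border}. Hence $V$ is a skeleton.

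We list $O(n)$ candidate edges: those of the tries of the runs, and those joining each nonempty prefix of a border to the prefix that is one symbol shorter. A batch of probes gives the fingerprints of their endpoints. We sort the edges by their lower endpoint, and for each node we keep an edge whose upper endpoint is longest.

It remains to see that the edge from each nonempty $v\in V$ to its parent in $V$ is a candidate. This is clear if $v$ is a prefix of a border. Otherwise $v$ is a node of the trie of some run, and it is not the root, which is a prefix of the borders. Let $u$ be its parent in that trie, and let $p$ be a prefix strictly between $u$ and $v$. The strings of the run that have prefix $p$ are exactly those that have prefix $v$, so $p$ is not a prefix of a border of this run. By Lemma~\ref{lem:border}, it is not a prefix of any string outside the run. It is not a node of the trie of the run either. Thus $p\notin V$, and $u$ is the parent of $v$ in $V$.
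\end{proof}

\section{Putting the pieces together}
\label{sec:together}

We can now state and prove the main result.

\begin{theorem}
\label{thm:main}
For every constant $c$, there is a randomised algorithm that computes the sorted order and the longest common prefix lengths of $K$ binary strings, occupying $N$ words overall, with
\[
O\bigl(\sort(K)+N/B\bigr)
\]
I/Os in the worst case and error probability $O(N^{-c})$. No tall-cache assumption is needed. If $M\geq B^2$, the same bound is achieved by a cache-oblivious algorithm.
\end{theorem}

\begin{proof}
Replace each input bit $b$ by $1b$, and append $00$ to each string. This preserves the order, and distinct strings now differ at a position that exists in both, so they can be padded with zeroes. An original common prefix length is half the new one, rounded down, and capped at the length of the strings.

Let $\lambda=\min\{\lceil N/K\rceil,\lceil\log N\rceil\}$ and $n_0=\lceil N/\lambda\rceil$. Then $K=O(n_0)$ and
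\[
\sort(n_0)=O\bigl(\sort(K)+N/B\bigr),
\]
because either $n_0\leq K$ or $n_0=O(N/\log N)$. Pad the strings and cut them into symbols of $\lambda$ words. There are $O(n_0)$ symbols in total, so the set of \emph{all} prefixes is a skeleton with $O(n_0)$ nodes. We obtain it by a scan, followed by a sort that removes duplicates. Lemma~\ref{lem:labels} leaves us with $O(n_0)$ strings of $\lambda+O(1)$ words each.

Let $q=\lceil\sqrt\lambda\,\rceil$, increased if necessary to the constant required in Section~\ref{sec:weak}. Note that $q=O(\sqrt{\log n_0})$ and $q^2n_0=O(N)$. A \emph{phase} takes $n=\Theta(n_0)$ strings of a common length of $\ell=O(q^2)$ words, and cuts each of them, after padding, into $q$ symbols of $\lceil\ell/q\rceil$ words. (If there are fewer than $n_0$ strings, we add copies of one of them and drop the copies from the answer.) Lemmas~\ref{lem:cost}, \ref{lem:repair} and~\ref{lem:labels} reduce the problem to $O(n)$ strings of $\lceil\ell/q\rceil+O(1)$ words, at a cost of
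\[
O\bigl(\sort(n)+q^2n/B\bigr)=O\bigl(\sort(K)+N/B\bigr).
\]
After one phase the strings have $O(q)$ words, and after two they have $O(1)$ words. We then sort them directly and compare neighbours.

Each of the three stages draws fresh fingerprints. The probability that fingerprints collide, or that Lemma~\ref{lem:cost} fails, is $O(n_0^{-c})$. Since $n_0\geq\sqrt N$, running with $2c$ in place of $c$ gives the stated error. The algorithm stops as soon as one of the bounds on the number of attempts or on the size of a list is exceeded, or a consistency check fails, so the I/O bound always holds. Only Lemma~\ref{lem:route} and the standard primitives use $M$ and $B$, so Lemma~\ref{lem:oblivious} gives the cache-oblivious version.
\end{proof}

The term $N/B$ is necessary, even for deciding whether two strings are equal. Any improvement of the other term would improve the sorting of one-word keys. For that problem, $\Omega(\sort(K))$ I/Os are needed by comparison-based algorithms~\cite{AV}, and $\Omega(\min\{K,\sort(K)\})$ by arbitrary randomised algorithms if the network coding conjecture holds~\cite{FHLS}. We do not claim an unconditional lower bound for this term.

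\section{Application to integer sorting}
\label{sec:ram}

Consider a word RAM with the usual arithmetic, Boolean and shift instructions, including multiplication. A word of $\Omega(\log^2n)$ bits behaves like a block holding $\Omega(\log n)$ records. Computation inside a block is no longer free, however, and in the routing step we cannot afford even a $\log\log n$ factor for it.

We use the following standard facts on arrays of fields packed into words~\cite{AH,AHNR,Tho}. Fieldwise addition, comparison, selection and multiplication by a common value take constant time per word. Prefix sums, prefix maxima and changes of the field width take $(\log w)^{O(1)}$ time per word. We call all of these \emph{array operations}. A $b\times b$ matrix stored in $b$ words can be transposed in time $O(b\log b)$. Finally, $n$ integers of $O(w/(\log n\log\log n))$ bits can be sorted in time $O(n)$ by \emph{packed sorting}.

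\begin{theorem}
\label{thm:ram}
If $w=\Omega(\log^2n)$, then $n$ integers of $w$ bits can be sorted in expected time $O(n)$ by an algorithm that never errs.
\end{theorem}

\begin{proof}
By~\cite{AHNR} we may assume $w\leq\log^3n$. All the masks we need can then be prepared in time $o(n)$. Let $q=\lceil\log^{1/3}n\rceil$, so that $\delta=\Theta(\log^{2/3}n)$. We show that one phase, which cuts $O(n)$ keys into $q$ symbols each and reduces their sorting to that of $O(n)$ symbols, takes time $O(n)$.

\emph{Fingerprints.} We use multiply-and-shift hashing~\cite{DHKP} to $O(\log n)$ bits; a shorter symbol is its own fingerprint. In the first phase, the $q$ fingerprints of a key are computed and gathered in constant time, as in signature sort~\cite{AHNR}. This is possible because a symbol has $\Omega(\log^{5/3}n)$ bits, more than the $q$ fingerprints together. In later phases, all the keys together fit in $O(n/q)$ words, and array operations suffice. The table of fingerprints takes $O(qn/\log n)$ words. We split it into $q$ arrays, one per symbol number.

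\emph{Attempts.} Apart from routing and from polylogarithmic work for the tests, an attempt consists of $O(q)$ array operations on arrays of $O(n/\log n)$ words. They select the current fingerprints, hash them, compute the ends and the sizes of the groups, and update the guesses and the cursors. The splitting of the table and all $O(q)$ attempts take time $(q^2n/\log n)(\log\log n)^{O(1)}=o(n)$.

\emph{Routing.} We apply a refinement as in Section~\ref{sec:chunks}. A word holds $b=\Theta(w/\delta)$ of the integers to be sorted, and $bC=n^{o(1)}$. Take $b$ chunks at a time and transpose them into $C$ words, so that the $i$-th word holds the $i$-th integer of each chunk. Run on these words a sorting network with $O(C\log C)=O(C\delta)$ comparators~\cite{AKS}, and transpose back. (Running a network on all fields at once is the technique of~\cite{BBN}.) The network is built once, in time $C^{O(1)}=o(n)$.

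The network costs $O(\delta)$ per word, which dominates the transpositions and the array operations. The $O(n/2^{2\delta})$ pieces are located by binary search and copied a word at a time. So a refinement, or its inverse, is applied in time $O(n\delta^2/w)$. The proof of Lemma~\ref{lem:cost} applies $O(q^2)$ refinements, for a total of
\[
O(nq^2\delta^2/w)=O(n\log^2n/w)=O(n).
\]

\emph{Skeleton.} A probe hashes a masked key together with a length, in constant time. The records in Lemma~\ref{lem:repair} have $O(\log n)$ bits, so radix sort handles them in linear time. Once the labels are sorted, we append them in order to the child lists of their parents and traverse the tree. The labels therefore need no fingerprint in front.

After four phases we have $O(n)$ keys of $O(w/\log^{4/3}n)$ bits. If they are shorter than $\log n$ bits, we use radix sort. Otherwise we append their indices, which increases their length by a constant factor, and use packed sorting. The whole computation succeeds in time $O(n)$ with probability $1-o(1)$. We check its output in linear time, and restart if the check fails or the time bound is exceeded.
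\end{proof}

\appendix

\section{Conclusions}

Sorting strings in external memory costs no more than scanning them and running mergesort on one word per string. The extra factor in the previous bound came from sending a collision-free hash in every round. A weak order tolerates collisions, and it needs full fingerprints only when it is checked and repaired. Two questions remain open. We do not know whether the bound of Theorem~\ref{thm:main} can be attained by an algorithm that never errs, and Theorem~\ref{thm:ram} does not cover word sizes between $\omega(\log n)$ and $o(\log^2n)$.

\section{Proof of Lemma~\ref{lem:oblivious}}
\label{app:oblivious}

If $n/q<B$, the array being permuted and the work space stay in the cache, and we only scan the stored refinements. Otherwise it suffices to show that one refinement costs
\begin{equation}
\label{eq:one}
O\Bigl(\frac n{qB}\Bigl(1+\frac\delta{\log M}\Bigr)\Bigr)
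\end{equation}
I/Os. Indeed, $3q$ refinements then cost $O\bigl(n/B+(n/(qB))\log_Mn\bigr)$, and $\log_Mn\leq1+\log_{M/B}(n/B)$.

\paragraph{Sorting the chunks.}
Call $q$ consecutive integers a \emph{packet}. A packet takes $O(1)$ words, and a chunk, padded with infinite values, consists of $P\leq\lceil C/q\rceil$ packets. Lazy funnelsort~\cite{BF} is a binary mergesort whose mergers are interleaved through buffers. If $M\geq B^2$, it sorts $P\geq B$ records with $O((P/B)(1+\log_MP))$ I/Os. Its analysis uses only that a merger has $O(1)$ words of state, reads two streams sequentially, and writes as many records as it reads.

We sort each packet and run this algorithm with packets as records. A merger keeps one partly consumed packet from each input, and one partly filled packet for its output. As $\log P=O(\delta)$, the cost over all chunks is~\eqref{eq:one}. If $P<B$, a chunk and the work space, which we reuse, fit in the cache. Processing the chunks from left to right then costs one scan.

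\paragraph{Copying the pieces.}
Let $\gamma>0$ be a small constant. Suppose first that $2^\delta\leq\gamma M/B$. While a group is processed, the cache can hold the counters and, for every key, the first, the current and the last block of its destination. Groups are processed from left to right, so every block is transferred $O(1)$ times.

Otherwise $B\leq M/B<2^\delta/\gamma$. Besides the cost of a scan, we pay $O(1)$ I/Os per piece and per counter, that is, $O(2^\delta)$ per chunk. Since $q\leq2^\delta$, this is $O(2^{3\delta}/(qB))=O(C/(qB))$. Pieces are copied only if there are at least two chunks, and then there are at most $2n/C$ of them.

In both cases copying costs $O(n/(qB))$ I/Os. The inverse performs the same kinds of steps, so it also satisfies~\eqref{eq:one}.\qed

\end{document}
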